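\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A non-K\"ahler mirror theorem]{A mirror theorem for compact non-K\"ahler Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many SYZ mirror pairs of compact non-K\"ahler Calabi-Yau threefolds whose torus fibrations have singular fibers. The symplectic side carries a Type IIA supersymmetric structure and the complex side a Type IIB structure. We compute all the genus zero Gromov-Witten invariants of the first, and prove that they are given by the Yukawa coupling of the second in canonical coordinates.
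\end{abstract}

\maketitle

\section{Introduction}

The best known prediction of mirror symmetry is that rational curves on a Calabi-Yau threefold $X$ are counted by the periods of a mirror $\check X$. It was made for the quintic in \cite{CdOGP} and proved by Givental \cite{Givental} and Lian-Liu-Yau \cite{LLY}. Strominger-Yau-Zaslow (SYZ) \cite{SYZ} explained the pair $(X,\check X)$ by dual torus fibrations. In their picture the singular fibers are responsible for the quantum corrections, and this mechanism is now understood for many K\"ahler manifolds \cite{Auroux,GS,CLL,AAK}.

Lau-Tseng-Yau \cite{LTY} proposed that mirror symmetry does not depend on the K\"ahler condition. They considered symplectic manifolds of Type IIA and complex manifolds of Type IIB, which arise in string theory with Ramond-Ramond flux \cite{TY}. They showed that Fourier-Mukai transform exchanges the two in the semi-flat setting, where there are no singular fibers. Their compact examples are nilmanifolds, and the theory was extended to solvmanifolds in \cite{BV,CGKM}. These spaces are aspherical, so they contain no rational curves.

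Other work reaches non-K\"ahler manifolds from different directions. Popovici \cite{Popovici} studied a self-duality of the Iwasawa manifold. Abouzaid \cite{Abouzaid} proved a form of homological mirror symmetry for smooth Lagrangian fibrations without corrections. Mirror conifold transitions were studied in \cite{STY,CBM}. To our knowledge, the prediction about rational curves has not been established for any compact non-K\"ahler pair on which it has non-trivial content. This paper proves it for an infinite family.

\begin{theorem}[See Theorem \ref{thm:main2} and Section \ref{sec:ex}]\label{thm:main}
There are compact symplectic six-manifolds $(X,\omega)$, with arbitrarily large $b_2$, and families $(\check X_m,\check\Omega)$ of compact complex threefolds with holomorphic volume forms, with the following properties.
\begin{enumerate}
\item $X$ has a Type IIA structure and a special Lagrangian torus fibration with singular fibers. $\check X_m$ has a Type IIB structure. Neither admits a K\"ahler metric.
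\item Away from the singular fibers, $\check X_m$ is the semi-flat SYZ mirror of $X$ up to exponentially small corrections.
\item The periods of $\check\Omega$ identify the parameter $m$ with a complexified symplectic class $\iota(m)\in H^2(X,\C)$. For every direction $\delta$ in the parameter space,
$$\int_{\check X_m}\nabla_\delta^3\check\Omega\wedge\check\Omega=\int_X\iota(\delta)^3+\sum_{A\neq0}N_A\,(\iota(\delta)\cdot A)^3\,e^{2\pi i\,\iota(m)\cdot A}.$$
Here $\nabla$ is the Gauss-Manin connection, and $N_A$ is the genus zero Gromov-Witten invariant of $X$ in the class $A\in H_2(X,\Z)$.
\end{enumerate}
The invariants $N_A$ are not all zero, and the identity determines all of them, with classes taken modulo torsion.
\end{theorem}

The manifolds $X$ are variants of McDuff's example \cite{McDuff} of a non-Hamiltonian circle action with fixed points. The reduced spaces are four-tori, whose symplectic classes trace out a closed polygon. The mirror is a family of complex two-tori over an elliptic curve. Its multiplicative periods are elliptic functions, whose tropical limit is the same polygon.

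Several ingredients are borrowed. Near the fixed points we use the Ooguri-Vafa model \cite{OV,GW}, and the singular fibers of the mirror are Mumford degenerations \cite{Mumford}. The correction factors are the wall-crossing factors of \cite{Auroux,CLL,AAK}. Periodic products of them appear for non-compact K\"ahler geometries in \cite{HIV,KL}. The new difficulty is that no single complex structure on the four-torus is tamed by all the reduced symplectic forms. As a result the rational curves cannot be found by algebraic geometry, and they contribute with both signs. We control them by an adiabatic estimate.

The scope of the theorem is as follows. The examples have infinite fundamental group. We treat only genus zero, and only those deformations of $\check X_m$ that belong to the explicit family below. As in \cite{LTY}, the flux sources are defined by the supersymmetric structures and are not prescribed.

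\section{The supersymmetric systems and their tropical data}\label{sec:data}

We recall the definitions of \cite{TY,LTY} in real dimension six. An $SU(3)$ structure is a pair $(\omega,\Omega)$. Here $\Omega$ is a decomposable complex three-form with $\Omega\wedge\bar\Omega$ nowhere zero, and $\omega$ is a positive $(1,1)$-form for the almost complex structure defined by $\Omega$.

\begin{defn}
An $SU(3)$ structure is of Type IIA if $d\omega=0$ and $d\,\re\Omega=0$. It is of Type IIB if $d\Omega=0$ and $d(\omega^2)=0$.
\end{defn}

Let $T^4=\R^4/\Z^4$ have coordinates $\theta=(\theta_1,\theta_2)$ and $y=(y_1,y_2)$, and orient it by $d\theta_1\wedge dy_1\wedge d\theta_2\wedge dy_2$. We identify a $2\times2$ matrix $a$ with the constant two-form $\sum a_{jk}\,d\theta_j\wedge dy_k$. The intersection form is
$$\pair{a}{b}=\int_{T^4}a\wedge b=\det(a+b)-\det a-\det b,$$
and it has signature $(2,2)$ on real matrices.

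\begin{defn}\label{def:loop}
An admissible loop is a continuous $T$-periodic map $a$ from $\R$ to real $2\times 2$ matrices, with break points $t_\alpha<t_{\alpha+1}$ for $\alpha\in\Z$, such that $t_0=0$, $t_{\alpha+N}=t_\alpha+T$ and the following hold.
\begin{enumerate}
\item On $[t_\alpha,t_{\alpha+1}]$ the map $a$ is affine, and its slope $E_\alpha$ is an integer matrix.
\item $P_\alpha:=E_{\alpha-1}-E_\alpha$ equals $\mu_\alpha\nu_\alpha^T$ for primitive vectors $\mu_\alpha,\nu_\alpha\in\Z^2$.
\item $\det a(t)>0$ for all $t$, and $\pair{a(t_\alpha)}{P_\alpha}>0$ for all $\alpha$.
\end{enumerate}
\end{defn}

The rescaled loop $\lambda a(t/\lambda)$ is admissible and has the same slopes. We call it \emph{large} when $\lambda$ is sufficiently large. In that case $|a|=O(\lambda)$, and for some $c>0$ independent of $\lambda$ we have $\det a\ge c\lambda^2$, $\pair{a(t_\alpha)}{P_\alpha}\geq c\lambda$ and $t_{\alpha+1}-t_\alpha\ge c\lambda$. From now on $a$ is a large admissible loop. Examples are given in Section \ref{sec:ex}.

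\begin{lemma}\label{lem:span}
The vectors $\mu_\alpha$ span $\R^2$, and so do the vectors $\nu_\alpha$.
\end{lemma}

\begin{proof}
Suppose a non-zero vector $\ell$ is orthogonal to every $\mu_\alpha$. Then $\ell^Ta(t)$ is affine and periodic, hence constant. So $\det a(t)$ is piecewise affine. Its derivative jumps by $-\pair{a(t_\alpha)}{P_\alpha}<0$ at each $t_\alpha$, which contradicts periodicity. The proof for $\nu_\alpha$ is the same.
\end{proof}

The following space parametrizes both sides of the mirror pair.

\begin{defn}
Let $V$ be the complex vector space of sequences $m=(x_\alpha,c_\alpha)_{\alpha\in\Z}$, where $x_\alpha\in\C$ and $c_\alpha$ is a complex $2\times 2$ matrix, subject to the following conditions. We require $x_0=0$ and $x_{\alpha+N}=x_\alpha+\tau$, where $\tau:=x_N$. The affine functions $Z_\alpha(x):=E_\alpha x+c_\alpha$ must satisfy
\begin{equation}\label{eq:V}
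Z_\alpha(x_\alpha)=Z_{\alpha-1}(x_\alpha),\qquad Z_{\alpha+N}(x+\tau)=Z_\alpha(x).
\end{equation}
\end{defn}

An element of $V$ is determined by $x_1,\dots,x_N$ and $c_0$. The only constraint on these is
\begin{equation}\label{eq:close}
\sum_{\alpha=1}^NP_\alpha x_\alpha=-E_0\tau .
\end{equation}
Hence $\dim V\ge N$. The loop $a$ is a real point of $V$, with $x_\alpha=t_\alpha$. We write $\e(x)=\exp(2\pi ix)$.

\section{The Type IIA side}\label{sec:A}

\subsection{Complex structures on the four-torus}
Put $\kappa=d\theta_1\wedge d\theta_2-dy_1\wedge dy_2$. Then $\kappa\wedge b=0$ for every matrix $b$. If $b$ is real with $\det b=1$, then $\kappa\wedge\kappa=b\wedge b$, so $\kappa+ib$ is the holomorphic volume form of a constant complex structure $J_b$.

A real matrix $a$ is of type $(1,1)$ for $J_b$ exactly when $\pair ab=0$. If $\det a>0$, such $b$ form a hyperboloid of two contractible sheets, exchanged by $b\mapsto-b$. The form $a$ is positive on exactly one sheet.

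The span of $a(t_\alpha)$ and $P_\alpha$ has signature $(1,1)$, and so does its orthogonal complement. We can therefore choose $b_\alpha$ such that $a(t_\alpha)$ is a positive $(1,1)$-form for $J_{b_\alpha}$ and $\pair{b_\alpha}{P_\alpha}=0$. Then $P_\alpha$ is a semi-positive $(1,1)$-form of rank one. So there are complex linear coordinates $(w,z)$ with
$$P_\alpha=\tfrac i2\,dw\wedge d\bar w,\qquad \kappa+ib_\alpha=dw\wedge dz .$$
Here $w$ is a coordinate on the quotient two-torus $T_\alpha$ defined by $(\mu_\alpha\cdot\theta,\nu_\alpha\cdot y)$, which has area one. All choices indexed by $\alpha$ are made $N$-periodic.

We call the region $|t-t_\alpha|\le2$ the $\alpha$-th \emph{slab}, and write $s=t-t_\alpha$ there. On it define
$$b(t)=b_\alpha-\frac{\pair{b_\alpha}{a(t)}}{\pair{P_\alpha}{a(t)}}\,P_\alpha .$$
This is smooth, because the kink of $a$ is orthogonal to $b_\alpha$ and to $P_\alpha$. It has determinant one and is orthogonal to $a(t)$ and $P_\alpha$. Moreover
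\begin{equation}\label{eq:bt}
\kappa+ib(t)=dw\wedge(dz+\epsilon(t)\,d\bar w)
\end{equation}
for a smooth function $\epsilon$. Since the sheets are contractible, $b(t)$ extends to a smooth $T$-periodic family such that $a(t)$ is a positive $(1,1)$-form for $J_{b(t)}$. We may keep $b(t)$ in a compact set independent of $\lambda$.

\subsection{The circle fibration}
Choose a point $w_\alpha\in T_\alpha$, and let $C_\alpha\subset T^4$ be its preimage. This is a $J_{b_\alpha}$-complex torus, Poincar\'e dual to $P_\alpha$. Let $T^5=T^4\times\R/T\Z$, and let $C\subset T^5$ be the union of the $N$ tori $C_\alpha\times\{t_\alpha\}$.

Let $G$ be the Green's function of $T_\alpha\times\R$ with pole at $(w,s)=(w_\alpha,0)$, normalized so that $G+|s|/2$ has mean zero on every slice. Near the pole $G-1/(4\pi\varrho)$ is smooth, where $\varrho$ is the distance to the pole. Let $\chi(s)$ be a cutoff function, equal to $1$ for $|s|\le1$ and supported in $|s|<2$. On the slab put
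$$g=\chi(s)\,(G+|s|/2),\qquad \omega_t=a(t)+gP_\alpha .$$
Outside the slabs put $\omega_t=a(t)$. The kinks of $a$ and $g$ cancel, so $\omega_t$ is smooth on $T^5\setminus C$. Since $g$ is bounded below and $a$ is large, $\omega_t$ is a positive $(1,1)$-form for $J_{b(t)}$.

Let $d_w$, $*_w$ and $\Delta_w$ be the operators on $T_\alpha$, with $\Delta_w$ the sum of the second derivatives. For $s\neq0$ the function $\partial_s^2g$ has mean zero on each slice, and it equals $-\Delta_wG$ for $0<|s|\le1$. Hence there is a positive function $h$ on $T^5\setminus C$ with
$$\Delta_wh=-\partial_s^2g\quad\text{on each slab, for } s\neq0,$$
such that $h=G+K$ for $|s|\le1/2$ and $h=K$ outside the slabs. Here $K$ is a sufficiently big constant. Put $\gamma=-*_wd_wh$ on the slabs and $\gamma=0$ elsewhere. Then $\gamma+i\,d_wh$ is a multiple of $dw$, and
$$F=\partial_t\omega_t+dt\wedge\gamma$$
is a closed two-form on $T^5\setminus C$. It equals $E_\alpha$ between the slabs. Near $C$ it is the sum of $*dh$, taken in the three variables $(s,w)$, and a constant form.

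\begin{lemma}
The points $w_\alpha$ can be chosen so that $F$ has integral periods.
\end{lemma}

\begin{proof}
The group $H_2(T^5\setminus C,\Z)$ is generated by spheres linking $C$, by tori in a slice, and by products of the $t$-circle with loops $\ell\subset T^4$. On the first two types the periods are $-1$ and entries of $E_\alpha$ or zero.

On the third type the period is $\pm\sum_\alpha\oint_\ell\Gamma_\alpha$, where $\Gamma_\alpha=\int\gamma\,ds$ is the integral across the $\alpha$-th slab. As a current on $T_\alpha$ we have $d\Gamma_\alpha=\delta_{w_\alpha}-P_\alpha$. So translating $C_\alpha$ by $v\in\R^4$ changes the period by $\pm P_\alpha(v,\ell)$ modulo $\Z$. By Lemma \ref{lem:span} the one-forms $P_\alpha(v,\cdot)$ span $H^1(T^4,\R)$. Hence suitable translations make all these periods integral.
\end{proof}

Fix such a choice. Take a principal $\R/\Z$-bundle over $T^5\setminus C$ with a connection $\vartheta$ of curvature $F$. On its total space define
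\begin{equation}\label{eq:IIA}
\omega=dt\wedge\vartheta+\omega_t,\qquad \Omega=(\vartheta-ih\,dt)\wedge(\kappa+ib(t)).
\end{equation}

\begin{prop}\label{prop:X}
Adding one fixed point over each point of $C$ gives a compact manifold $X$, on which \eqref{eq:IIA} extends to a Type IIA structure. The map $(t,y):X\to T^3$ is a special Lagrangian torus fibration, with singular fibers over $N$ disjoint circles. We have $\pi_1(X)=\Z^5$, so $X$ admits no K\"ahler structure.
\end{prop}

\begin{proof}
Away from $C$ the pair \eqref{eq:IIA} is an $SU(3)$ structure, and
$$d\omega=dt\wedge(\partial_t\omega_t-F)=0.$$
Since $\kappa$ has zero wedge product with every matrix,
$$d\,\re\Omega=d\big(\vartheta\wedge\kappa+h\,dt\wedge b(t)\big)=dt\wedge\re\big((\gamma+i\,d_wh)\wedge(\kappa+ib(t))\big).$$
This vanishes by \eqref{eq:bt}.

Near a point of $C$ we have $\vartheta=\vartheta_0+\vartheta_1$. Here $\vartheta_0$ is the Gibbons-Hawking connection of the harmonic function $h(s,w)$, and $\vartheta_1$ is a smooth one-form on the base. We use the standard facts about this ansatz \cite{GH,GW}. Adding a fixed point gives a smooth four-manifold, with K\"ahler form $ds\wedge\vartheta_0+hP_\alpha$ and holomorphic volume form $(\vartheta_0-ih\,ds)\wedge dw$. The function $s$ is smooth and is critical at the fixed point. There are holomorphic coordinates with $w-w_\alpha=z_1z_2$.

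The product of this four-manifold with a disc in the variable $z$ is a chart for $X$. Two such charts differ by a rotation through a smooth function on the base, so they are compatible. The form $\omega_t-hP_\alpha$ is smooth on the base, and so $\omega$ and $\Omega$ extend smoothly. At a fixed point $ds=dw=0$, and there $(\omega,\Omega)$ is the product of the Gibbons-Hawking structure with the flat structure $(a(t_\alpha)|_{C_\alpha},dz)$. Thus it is an $SU(3)$ structure everywhere.

On a fiber of $(t,y)$ we have $\omega=0$ and $\Omega=\vartheta\wedge d\theta_1\wedge d\theta_2$, so the fiber is special Lagrangian. It is a three-torus unless it meets the fixed set. That happens over the circles on which $t=t_\alpha$ and $\nu_\alpha\cdot y$ takes its value on $C_\alpha$.

Finally $C$ has codimension three and the orbits are contractible in $X$. Hence $\pi_1(X)=\pi_1(T^5)$, and $b_1(X)=5$ is odd.
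\end{proof}

\subsection{Cohomology classes}
For $m\in V$ choose a smooth function $v:\R\to\C$ with $v=x_\alpha$ on the $\alpha$-th slab and $v(t+T)=v(t)+\tau$. Define
\begin{equation}\label{eq:om}
\omega_m=dv\wedge\vartheta+Z_\alpha(v(t))\qquad\text{for } t_\alpha\le t\le t_{\alpha+1}.
\end{equation}
By \eqref{eq:V} this is a smooth two-form on $X$. It is closed because $d\vartheta=E_\alpha$ between the slabs. Changing $v$ to $v'$ changes it by $d((v'-v)\vartheta)$. So $\iota(m)=[\omega_m]$ defines a linear map $\iota:V\to H^2(X,\C)$.

\begin{prop}\label{prop:iota}
The map $\iota$ is injective, $\iota(a)=[\omega]$, and
\begin{equation}\label{eq:cubic}
\int_X\iota(m)^3=6\sum_{\alpha=0}^{N-1}\int_{x_\alpha}^{x_{\alpha+1}}\det Z_\alpha(v)\,dv .
\end{equation}
A path in $T^4\times\R$ from $C_\alpha\times\{t_\alpha\}$ to $C_\beta\times\{t_\beta\}$ sweeps out a sphere in $X$, on which $\iota(m)$ has period $x_\beta-x_\alpha$.
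\end{prop}

\begin{proof}
Formula \eqref{eq:cubic} and the last statement follow by integrating \eqref{eq:om}.

If $\iota(m)=0$, the last statement gives $x_\alpha=0$ for all $\alpha$. Then we can take $\omega_m$ to be the constant form $c_0$. Since $\int_X\omega\wedge c_0\wedge c'=T\pair{c_0}{c'}$ for every matrix $c'$, we get $c_0=0$.

For $m=a$, the form $\omega-\omega_a-d((t-v)\vartheta)$ vanishes outside the slabs. On a slab it equals
$$(g-s\,\partial_sg)P_\alpha-s\,ds\wedge\gamma .$$
It is pulled back from $T^5\setminus C$, closed, and $O(1/\varrho)$, so it defines a closed current on $T^5$. Its coefficients have mean zero on each slice, so this current is exact. Hence $\omega-\omega_a$ is exact off the fixed set. The fixed set has codimension four, and therefore $[\omega]=\iota(a)$.
\end{proof}

\section{SYZ transformation and the Type IIB side}\label{sec:B}

\subsection{The semi-flat mirror and its correction}
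Between the slabs with indices $\alpha$ and $\alpha+1$, we can write $\vartheta=d\theta_0-(E_\alpha y)\cdot d\theta$ in a local gauge. Then
$$\omega=dt\wedge d\theta_0+\sum_jd\theta_j\wedge d(a(t)y)_j .$$
So the structure \eqref{eq:IIA} is semi-flat there, with action coordinates $t$ and $a(t)y$. The semi-flat mirror of \cite[Section 3]{LTY} has complex coordinates $x\in\C/\Z$ and $u\in\C^2$, with $\im x=t$ and $\im u=a(t)y$. It is the family of complex tori
\begin{equation}\label{eq:sf}
\C^2\big/\big(\Z^2+Z_\alpha(x)\Z^2\big),
\end{equation}
where $Z_\alpha$ is taken for $m=ia$. Adding a real part to $m$ turns on a $B$-field.

These families do not fit together across the slabs, and we correct them as follows. Let $m\in V$ have imaginary part $a$, or an imaginary part close to $a$, and let $t_\alpha=\im x_\alpha$. For $t_\alpha<\im x<t_{\alpha+1}$ put
\begin{equation}\label{eq:Z}
\begin{aligned}
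Z(x)=Z_\alpha(x)&+\frac1{2\pi i}\sum_{\beta\le\alpha}P_\beta\log\big(1+\e(x-x_\beta)\big)\\
&+\frac1{2\pi i}\sum_{\beta>\alpha}P_\beta\log\big(1+\e(x_\beta-x)\big).
\end{aligned}
\end{equation}
The series converge, and $Z-Z_\alpha$ decays exponentially with the distance of $\im x$ from the break points.

We have $Z_\alpha-Z_{\alpha-1}=P_\alpha(x_\alpha-x)$ and $1+\e(x_\alpha-x)=\e(x_\alpha-x)(1+\e(x-x_\alpha))$. So the formulas on adjacent strips are analytic continuations of each other, up to integer matrices. Also $Z(x+1)=Z(x)+E_\alpha$ and $Z(x+\tau)=Z(x)$. Thus the functions
$$q_{jk}(x)=\e(Z_{jk}(x))$$
are meromorphic on the elliptic curve $\Sigma=\C/(\Z+\tau\Z)$. They have order $(P_\alpha)_{jk}$ at $x_\alpha+\frac12$, and no other zeros or poles. Let $\Sigma^\circ$ be the complement of these $N$ points.

\begin{lemma}
We have $\det\im Z(x)>0$ on $\Sigma^\circ$.
\end{lemma}

\begin{proof}
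Let $t_\alpha$ be the break point nearest to $t=\im x$. Then
$$\im Z=a(t)+\ell P_\alpha+o(1)\qquad\text{as }\lambda\to\infty,$$
where $\ell=-\frac1{2\pi}\log|1+\e(\pm(x-x_\alpha))|\geq-1$. If $|t-t_\alpha|\ge1$, then $\ell$ is bounded and the claim is clear. Otherwise the determinant is $\det(a(t)+o(1))+\ell\pair{a(t)+o(1)}{P_\alpha}$. The first term is at least of order $\lambda^2$, and the coefficient of $\ell$ is positive and of order $\lambda$.
\end{proof}

Hence the tori $\C^2/(\Z^2+Z(x)\Z^2)$ form a holomorphic family over $\Sigma^\circ$. In the coordinates $W_j=\e(u_j)$ it is the quotient of $\Sigma^\circ\times(\C^*)^2$ by $\Z^2$, whose $k$-th generator acts by $W_j\mapsto q_{jk}W_j$.

\begin{prop}\label{prop:Xcheck}
This family extends to a compact complex manifold $f:\check X_m\to\Sigma$, with reduced irreducible fibers and a holomorphic section. The form $\check\Omega=dx\wedge du_1\wedge du_2$ extends to a nowhere vanishing holomorphic three-form.
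\end{prop}

\begin{proof}
Put $\zeta=x-x_\alpha-\frac12$. After changing both bases by $SL(2,\Z)$, we may assume $\mu_\alpha=\nu_\alpha=(1,0)^T$. Then $q_{11}/\zeta$ and the other $q_{jk}$ are units near $\zeta=0$. Since $\pair{a(t_\alpha)}{P_\alpha}=a_{22}(t_\alpha)$ is large and positive, $|q_{22}|<1$.

Let $\cT$ be the smooth surface covered by the charts
$$(z_n,z_n')=(W_1\zeta^{-n},\,\zeta^{n+1}/W_1),\qquad n\in\Z,$$
restricted to small $|\zeta|$. The divisor $\zeta=z_nz_n'=0$ is an infinite chain of rational curves. The $\Z^2$-action extends to $\cT\times\C^*$.

For $\zeta\ne0$ consider $L=(\log|W_1|/\log|\zeta|,\ \log|W_2|)$. It is bounded on compact subsets of $\cT\times\C^*$. Over a closed disc in $\zeta$, each set $\{|L|\le R\}$ has compact closure. The group $\Z^2$ translates $L$ through a matrix whose limit as $\zeta\to0$ is
$$\begin{pmatrix}1&0\\ \log|q_{21}|&\log|q_{22}|\end{pmatrix},$$
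which is invertible. So the action is properly discontinuous, and the quotient is proper over the disc. The action is free because $\Z^2$ has no torsion. We glue in this quotient. Its central fiber is reduced, and it is irreducible because the first generator shifts the chain.

The form $\check\Omega$ is invariant, and in each chart it is a non-zero constant times $dz_n\wedge dz_n'\wedge d\log W_2$. The section is $W=(1,1)$.
\end{proof}

\subsection{Balanced metrics}

\begin{prop}\label{prop:bal}
$\check X_m$ admits a Type IIB structure, but no K\"ahler metric.
\end{prop}

\begin{proof}
By Michelsohn's criterion \cite{Michelsohn}, a compact complex manifold has a balanced metric if every positive $(1,1)$-current that is the $(1,1)$-component of an exact current vanishes. Let $\Theta$ be such a current. It is $\partial\bar\partial$-closed and annihilates closed $(2,2)$-forms.

For a function $\psi\geq 0$ with compact support in $\Sigma^\circ$, the form
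$$\psi\,i\,dx\wedge d\bar x\wedge\sum_j i\,du_j\wedge d\bar u_j$$
is well defined and closed. Pairing it with $\Theta$ and using positivity shows that, over $\Sigma^\circ$, the current $\Theta$ is a measure times $i\,dx\wedge d\bar x$. This measure is pluriharmonic along the compact fibers, so it is constant along them.

By Bassanelli's theorem \cite{Bassanelli}, the restriction of a positive $\partial\bar\partial$-closed $(1,1)$-current to a compact irreducible divisor is a constant multiple of that divisor. We apply this to the singular fibers, and obtain $\Theta=\int_\Sigma[f^{-1}(x)]\,dM(x)$ for a positive measure $M$.

The Bott-Chern class of the section contains a smooth closed $(2,2)$-form, and this form has integral one on every fiber. Pairing it with $\Theta$ gives $M(\Sigma)=0$. So there is a balanced metric, and together with $\check\Omega$ it is a Type IIB structure.

By construction $\check X_m$ has a connected $\Z^2$-cover, which has a section over $\Sigma$. Hence $\pi_1(\check X_m)$ surjects onto $\Z^2\oplus\pi_1(\Sigma)$, and $b_1\ge4$. A K\"ahler metric would give two independent closed holomorphic one-forms.

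Such a form restricts to the smooth fibers as $c\cdot du$. The vector $c$ is constant, since it records the periods over the real circles. The real circle in the direction $\mu_\alpha$ is contractible in $\check X_m$, so $c\cdot\mu_\alpha=0$. By Lemma \ref{lem:span}, $c=0$. The form is therefore pulled back from $\Sigma$, and such forms span only one dimension.
\end{proof}

\section{Gromov-Witten invariants}\label{sec:GW}

Let $\tilde X$ be the infinite cyclic cover of $X$ on which $t$ is real-valued, and let $p_0:\tilde X\to T^4$ be the projection. We first tilt this projection into general position.

Choose a smooth map $\sigma:\R\to\R^4$ such that $\sigma=\sigma_\alpha$ is constant for $|t-t_\alpha|\le3$, and such that $\sigma(t+T)-\sigma(t)$ is a constant vector. Put
$$p=p_0-\sigma(t),\qquad C'_\alpha=C_\alpha-\sigma_\alpha .$$
Choose $\sigma_1,\dots,\sigma_N$ and the constant vector generically. Then for $\alpha\ne\beta$, the tori $C'_\alpha$ and $C'_\beta$ are disjoint if $\pair{P_\alpha}{P_\beta}=0$, and transverse otherwise. In particular they are disjoint when $\alpha\equiv\beta$ modulo $N$. Also no three of them meet.

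A fiber of $p$ is a cylinder, pinched at the height $t_\alpha$ when it lies over $C'_\alpha$. So for $\alpha<\beta$, the fiber over each point of $C'_\alpha\cap C'_\beta$ contains exactly one sphere $S$. There are no other compact curves in the fibers. Let $\varepsilon(S)=\pm1$ be the sign of the intersection point, and let $\mathcal S$ be the set of these spheres modulo deck transformations.

\begin{theorem}\label{thm:GW}
For every non-zero $A\in H_2(X,\Z)$,
$$N_A=\sum_{S\in\mathcal S}\ \sum_{k\ge1,\ k[S]=A}\frac{\varepsilon(S)}{k^3}.$$
Consequently, if $\im m=a$, then
\begin{equation}\label{eq:pot}
\sum_{A\neq0}N_A\,\e(\iota(m)\cdot A)=\sum_{\alpha=0}^{N-1}\sum_{\beta>\alpha}\pair{P_\alpha}{P_\beta}\,\Li_3\big(\e(x_\beta-x_\alpha)\big).
\end{equation}
\end{theorem}

We use two standard facts.
\begin{enumerate}
\item The invariants \cite{LT,FO} can be computed with any tame almost complex structure. Suppose the moduli space of stable maps is an orbifold whose tangent spaces are given by the kernels of the linearized operators. Then the invariant is the Euler number of the cokernel bundle, oriented by the canonical orientation of the determinant line. See \cite{Zinger,IP}.
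\item On $\overline{\mathcal M}_{0,0}(\PP^1,k)$, the bundle with fiber $H^1(\phi^*\cO(-1))^{\oplus2}$ at a stable map $\phi$ has Euler number $1/k^3$ \cite{Manin,Voisin}.
\end{enumerate}

The main estimate is the following lemma.

\begin{lemma}\label{lem:slow}
Let $J_c$, $c\in\R$, be a smooth family of linear complex structures on $\R^4$, which is bounded and has bounded derivative. There is $\epsilon_0>0$, depending only on these bounds, with the following property. Let $(Y,j)$ be a compact connected Riemann surface, and let $t:Y\to\R$ and $p:Y\to\R^4$ be smooth maps with $dp\circ j=J_t\circ dp$. Suppose that
$$\int_{\{t=c\}}|dt|\le\epsilon_0$$
for almost every $c$ with $\partial_cJ_c\ne0$. Then $p$ is constant.
\end{lemma}

Here norms and arc length refer to any conformal metric on $Y$. The integral does not depend on that choice.

\begin{proof}
The constant two-form $\eta_c(\xi,\xi')=J_c\xi\cdot\xi'-\xi\cdot J_c\xi'$ is compatible with $J_c$. Hence $\int_Y|dp|^2\le C\int_Yp^*\eta_t$. Put $\Lambda_c=\frac12\eta_c(p,dp)$, and let a prime denote $\partial_c$. Stokes' theorem gives
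$$\int_Yp^*\eta_t=-\int_Ydt\wedge\Lambda'_t=-\int_\R\Big(\oint_{\{t=c\}}\Lambda'_c\Big)\,dc .$$
The inner integral vanishes where $J'_c=0$. On each component of the level set, it is unchanged by adding a constant to $p$. Therefore
$$\Big|\oint_{\{t=c\}}\Lambda'_c\Big|\le C\Big(\int_{\{t=c\}}|dp|\Big)^2\le C\epsilon_0\int_{\{t=c\}}\frac{|dp|^2}{|dt|}.$$
The coarea formula now gives $\int_Y|dp|^2\le C'\epsilon_0\int_Y|dp|^2$. We take $\epsilon_0<1/C'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GW}]
\emph{The almost complex structure.} In terms of the tilted projection,
$$\omega=dt\wedge\vartheta'+\omega_t(dp).$$
Here $\vartheta'$ is a connection that differs from $\vartheta$ by the contraction of $\partial_t\sigma$ with $a(t)$. In particular $\vartheta'=\vartheta$ on the slabs.

Choose a smooth function $\varphi$ with $\varphi(t+T)=\varphi(t)+T$ and $|\varphi(t)-t|\le4$, such that $\varphi=t_\alpha$ for $|t-t_\alpha|\le3$. Put $J_t=J_{b(\varphi(t))}$. Since $a$ is large, $\omega_t$ tames $J_t$.

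Let $I_\alpha=[t_\alpha+3,t_{\alpha+1}-3]$. For $H\ge1$, let $h_H$ be a positive periodic function equal to $h$ on the slabs and to $H$ on each $I_\alpha$. Define $J$ by declaring that $\vartheta'-ih_H\,dt$ and the pull-backs by $p$ of the $(1,0)$-forms of $J_t$ are of type $(1,0)$. On a slab, $J$ is defined by $(\vartheta-ih\,ds)\wedge dw\wedge dz$. As in Proposition \ref{prop:X}, it extends smoothly over the fixed set. It descends to $X$, it is tamed by $\omega$, and
\begin{equation}\label{eq:pJ}
dp\circ J=J_t\circ dp .
\end{equation}
Each sphere $S$ is $J$-holomorphic.

\emph{All spheres of bounded area lie in fibers of $p$.} Fix $A$ and put $R=[\omega]\cdot A$. In what follows, constants may depend on $a$ and $\sigma$ but not on $H$.

A $J$-holomorphic sphere of area at most $R$ lifts to $\tilde X$, and $p$ lifts to $\R^4$ along it. Both terms of $\omega$ pull back to non-negative forms. Hence $\int|dp|^2\le CR$. For regular values $c\in I_\alpha$ of $t$, put
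$$\Phi(c)=\oint_{\{t=c\}}\vartheta'=H\int_{\{t=c\}}|dt| .$$
Then $\int_{I_\alpha}\Phi\,dc\le R$, and $\int|dt|^2\le R$ on the part of the sphere over $I_\alpha$.

Over $I_\alpha$ the form $d\vartheta'$ has bounded coefficients in terms of $dp$ and $dt$. So by Stokes' theorem the oscillation of $\Phi$ on $I_\alpha$ is at most
$$C\int\big(|dp|^2+|dt|\,|dp|\big)\le CR .$$
Thus $\Phi\le CR$. The family $J_t$ varies only on the intervals $I_\alpha$. For $H$ large compared with $R$, Lemma \ref{lem:slow} shows that $p$ is constant on the sphere.

The spheres $S$ are pairwise disjoint in $\tilde X$. Hence the moduli space in the class $A$ is the disjoint union of the spaces $\overline{\mathcal M}_{0,0}(S,k)$, over $S\in\mathcal S$ and $k[S]=A$.

\emph{The normal operator.} Let $S$ join $C'_\alpha$ to $C'_\beta$, and let $U_\alpha,U_\beta\subset\R^4$ be the tangent planes of these tori, with their complex orientations. Let $\cE=S\times\R^4$, with the complex structure $J_t$ and the Cauchy-Riemann operator $\xi\mapsto d\xi+J_t\circ d\xi\circ j$.

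Since $p$ is constant on $S$, linearizing \eqref{eq:pJ} shows that $dp:N_S\to\cE$ intertwines the normal Cauchy-Riemann operator with this operator. The map is an isomorphism except at the two poles of $S$.

Near the lower pole $J_t$ is constant. Use a chart from Proposition \ref{prop:X} in which $\vartheta_1$ has no $ds$-component. Then $S$ is given by $z_2=0$ and $z=\mathrm{const}$, and $z_1$ is a holomorphic coordinate on it. The map $dp$ is $(\dot z_2,\dot z)\mapsto(z_1\dot z_2,\dot z)$. So $N_S$ is the elementary modification of $\cE$ whose holomorphic sections take values in $U_\alpha$ at this pole. The same holds at the upper pole, with $U_\beta$.

Let $\cE_\alpha$ and $\cE_\beta$ be the modifications of $\cE$ at one pole only. We get an exact sequence of complex vector bundles with Cauchy-Riemann operators,
\begin{equation}\label{eq:MV}
0\to N_S\to\cE_\alpha\oplus\cE_\beta\to\cE\to0 .
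\end{equation}
Pull it back by a genus zero stable map $\phi$ of degree $k$, and write $H^0$ and $H^1$ for kernels and cokernels. On the domain of $\phi$ we have $\int_{\{t=c\}}|dt|\le k/H$ for $c$ in the intervals $I_\gamma$. Only finitely many $k$ occur for our class $A$. So for $H$ large, Lemma \ref{lem:slow} applies to every component, and gives
$$H^0(\phi^*\cE)=\R^4,\qquad H^0(\phi^*\cE_\alpha)=U_\alpha,\qquad H^0(\phi^*\cE_\beta)=U_\beta .$$
On components contracted to a pole, we use here that sections in the kernel are constant and are determined by their values at the nodes. The operator on $\phi^*\cE$ has index four, so $H^1(\phi^*\cE)=0$.

The map $U_\alpha\oplus U_\beta\to\R^4$ is an isomorphism. The long exact sequence of \eqref{eq:MV} therefore gives
\begin{equation}\label{eq:ob}
H^0(\phi^*N_S)=0,\qquad H^1(\phi^*N_S)\cong H^1(\phi^*\cE_\alpha)\oplus H^1(\phi^*\cE_\beta).
\end{equation}
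Since $H^1(\phi^*TS)=0$, the moduli space is cut out cleanly, and its cokernel bundle is $H^1(\phi^*N_S)$.

To identify $H^1(\phi^*\cE_\alpha)$, deform $J_t$ to the constant structure $J_{b_\alpha}$ through
$$J_{b((1-r)t_\alpha+r\varphi(t))},\qquad 0\le r\le1 .$$
These families are unchanged near the lower pole, and they vary in $t$ only on the intervals $I_\gamma$. Lemma \ref{lem:slow} applies to them uniformly in $r$. So the kernel stays equal to $U_\alpha$, and the cokernels form a bundle over $\overline{\mathcal M}_{0,0}(S,k)\times[0,1]$. At $r=0$ we have $\cE_\alpha=\cO\oplus\cO(-1)$. Hence $H^1(\phi^*\cE_\alpha)\cong H^1(\phi^*\cO(-1))$ as oriented bundles, and likewise for $\beta$.

Canonical orientations of determinant lines are compatible with \eqref{eq:MV}. So the isomorphism in \eqref{eq:ob} changes the orientation by the sign of $U_\alpha\oplus U_\beta\to\R^4$, which is $\varepsilon(S)$. The contribution of $\overline{\mathcal M}_{0,0}(S,k)$ is therefore $\varepsilon(S)/k^3$.

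Finally, the signs of the points of $C'_\alpha\cap C'_\beta$ add up to $\pair{P_\alpha}{P_\beta}$, and $\iota(m)\cdot[S]=x_\beta-x_\alpha$ by Proposition \ref{prop:iota}. This gives \eqref{eq:pot}.
\end{proof}

Nothing is lost by restricting the potential to $\iota(V)$.

\begin{prop}\label{prop:all}
For every class in $H^2(X,\C)$ there is $m\in V$ such that $\iota(m)$ has the same period on each $S\in\mathcal S$.
\end{prop}

\begin{proof}
Represent the class by a circle-invariant closed form $\eta$. Its contraction with the generator of the action is a closed one-form that vanishes at the fixed points. The class of this one-form lies in $H^1(X)=H^1(T^5)$ and restricts to zero on every $C_\alpha$. By Lemma \ref{lem:span} it is a multiple of $[dt]$.

So on $\tilde X$ the contraction equals $-d\hat v$, for an invariant function $\hat v$ that increases by a constant $\tau$ under the deck transformation. Let $x_\alpha$ be the value of $\hat v$ on the $\alpha$-th fixed torus, normalized by $x_0=0$. The period of $\eta$ on a sphere joining $C'_\alpha$ to $C'_\beta$ is $x_\beta-x_\alpha$.

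The form $\eta-d(\hat v\vartheta)$ descends to the complement of the fixed tori in $T^4\times\R$. Its flux around the $\alpha$-th torus is $x_\alpha$. Hence its class on the slices jumps by $x_\alpha P_\alpha$ at $t_\alpha$. Under the deck transformation the class on the slice just above $t_0$ changes by $-\tau E_0$. This is \eqref{eq:close}, so the $x_\alpha$ come from an element of $V$.
\end{proof}

\section{Mirror symmetry between the Type IIA and Type IIB sides}\label{sec:mirror}

We first check that $m$ is the usual canonical coordinate. Let $T^2_\R$ be the real torus in a fiber of $f$. Transporting it around a horizontal circle in $\Sigma$ gives the SYZ fiber, on which $\check\Omega$ has period one.

\begin{prop}\label{prop:can}
The numbers $x_\alpha$ and the entries of the matrices $Z_\alpha(x_\alpha)$ are periods of $\check\Omega$ over integral three-cycles. They determine $m$.
\end{prop}

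\begin{proof}
At each singular fiber, $T^2_\R$ collapses to a circle in the critical locus. So transporting it from $x_0+\frac12$ to $x_\alpha+\frac12$ gives a cycle with period $x_\alpha$.

Next take the two-cycle of a fiber on which $du_1\wedge du_2$ has period $Z_{jk}$. Transport it from a point $x_*$ to $x_*+1$, where $t_\alpha<\im x_*<t_{\alpha+1}$. The logarithms in \eqref{eq:Z} integrate to zero, so the integral of $\check\Omega$ is $Z_\alpha(x_*+\frac12)_{jk}$.

The boundary of this chain is homologous, within the fiber, to $(E_\alpha)_{jk}T^2_\R$. Cap it off by transporting this class to $x_\alpha+\frac12$. The resulting cycle has period $(Z_\alpha(x_\alpha)+E_\alpha)_{jk}$. Subtracting a multiple of the SYZ fiber removes $E_\alpha$.
\end{proof}

\begin{theorem}[Detailed version of Theorem \ref{thm:main}]\label{thm:main2}
Let $a$ be a large admissible loop and let $m\in V$ have imaginary part $a$. Let $X$ and $\check X_m$ be the non-K\"ahler Type IIA and Type IIB manifolds of Propositions \ref{prop:X}, \ref{prop:Xcheck} and \ref{prop:bal}. Then $\im\iota(m)=[\omega]$, and for every $\delta\in V$,
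\begin{equation}\label{eq:mirror}
\int_{\check X_m}\nabla_\delta^3\check\Omega\wedge\check\Omega=\int_X\iota(\delta)^3+\sum_{A\ne0}N_A\,(\iota(\delta)\cdot A)^3\,\e(\iota(m)\cdot A).
\end{equation}
Write $\delta=(\dot x_\alpha,\dot c_\alpha)$ and $Q_{\beta\gamma}=\e(x_\gamma-x_\beta)$. Both sides are equal to
\begin{equation}\label{eq:both}
6\sum_{\alpha=0}^{N-1}\int_{\dot x_\alpha}^{\dot x_{\alpha+1}}\det(E_\alpha v+\dot c_\alpha)\,dv
+\sum_{\beta=0}^{N-1}\sum_{\gamma>\beta}\pair{P_\beta}{P_\gamma}\,(\dot x_\gamma-\dot x_\beta)^3\frac{Q_{\beta\gamma}}{1-Q_{\beta\gamma}} .
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:iota} and Theorem \ref{thm:GW}, the right side of \eqref{eq:mirror} equals \eqref{eq:both}. We compute the left side by trivializing the family $\check X_{m+r\delta}$, for small real $r$.

Write $x=\xi+it$. Choose a smooth function $v(t)$, equal to $\dot x_\alpha$ near $t_\alpha$, with $v(t+T)=v(t)+\dot x_N$. The maps
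$$x\mapsto x^r=x+r\,v(t)$$
identify the base curves. Near each critical value they are translations that match the critical values.

We lift them to diffeomorphisms $\Psi_r:\check X_m\to\check X_{m+r\delta}$. Over the smooth fibers, write $u=u'+Z(x)u''$ with $u',u''\in\R^2/\Z^2$, and keep $(u',u'')$ fixed. Near a singular fiber, keep the coordinates on $\cT\times\C^*$ fixed, locally in each chart. These prescriptions give local vector fields on the total space of the family, all with the same projection to the base. Patch them by a partition of unity, using only the first kind where $v'\ne0$, and integrate.

Where $v'=0$, both $\check\Omega$ and $\Psi_r^*\check\Omega$ are divisible by $dx$, so their product vanishes. Elsewhere
$$\Psi_r^*\check\Omega=dx^r\wedge\Pi_r,\qquad \Pi_r=\bigwedge_{j=1}^2\big(du'+Z^r(x^r)\,du''\big)_j ,$$
where $Z^r$ is the function \eqref{eq:Z} for $m+r\delta$. With the complex orientation of a fiber,
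$$\int\Pi_0\wedge\Pi_r=-\det\big(Z^r(x^r)-Z(x)\big)=-r^2\det D+O(r^3),$$
where $D=\partial_rZ^r|_{r=0}+v\,\partial_xZ$. Also $dx\wedge dx^r=r\,v'(t)\,d\xi\wedge dt$. Therefore
$$\int_{\check X_m}\Psi_r^*\check\Omega\wedge\check\Omega=r^3\int_\Sigma\det D\ v'(t)\,d\xi\,dt+O(r^4),$$
and so
\begin{equation}\label{eq:yuk}
\int_{\check X_m}\nabla_\delta^3\check\Omega\wedge\check\Omega=6\sum_{\alpha=0}^{N-1}\int_{t_\alpha}^{t_{\alpha+1}}\Big(\int_0^1\det D\,d\xi\Big)v'(t)\,dt .
\end{equation}

Put $\ell(x)=\e(x)/(1+\e(x))$, which equals $\sum_{k\ge1}(-1)^{k-1}\e(kx)$ for $\im x>0$. On the $\alpha$-th strip, \eqref{eq:Z} gives
$$D=E_\alpha v+\dot c_\alpha+\sum_{\beta\le\alpha}P_\beta\,(v-\dot x_\beta)\,\ell(x-x_\beta)+\sum_{\gamma>\alpha}P_\gamma\,(\dot x_\gamma-v)\,\ell(x_\gamma-x).$$
The first sum has only positive Fourier modes in $\xi$, and the second has only negative ones. The constant term of $\ell(x-x_\beta)\,\ell(x_\gamma-x)$ is $\sum_{k\ge1}Q_{\beta\gamma}^k$. Hence
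$$\int_0^1\det D\,d\xi=\det(E_\alpha v+\dot c_\alpha)+\sum_{\beta\le\alpha<\gamma}\pair{P_\beta}{P_\gamma}\,(v-\dot x_\beta)(\dot x_\gamma-v)\frac{Q_{\beta\gamma}}{1-Q_{\beta\gamma}} .$$

This depends on $t$ only through $v$, and it is a polynomial in $v$. So the $\alpha$-th term of \eqref{eq:yuk} is its integral from $\dot x_\alpha$ to $\dot x_{\alpha+1}$. The series converge absolutely, because $\dot x_\gamma$ grows linearly while $Q_{\beta\gamma}$ decays exponentially.

We now regroup the terms according to the pair $(\beta,\gamma)$ modulo simultaneous shifts by $N$. Each pair receives the integrals for $\beta\le\alpha<\gamma$, and these add up to
$$6\int_{\dot x_\beta}^{\dot x_\gamma}(v-\dot x_\beta)(\dot x_\gamma-v)\,dv=(\dot x_\gamma-\dot x_\beta)^3 .$$
This gives \eqref{eq:both}.
\end{proof}

By polarization, \eqref{eq:mirror} identifies the Yukawa coupling with the quantum cup product on $\iota(V)$. By Proposition \ref{prop:all}, distinct rational classes in the span of the spheres give distinct linear functions on $V$. So the expansion of the Yukawa coupling determines all the genus zero invariants of $X$, with classes taken modulo torsion.

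\section{Examples}\label{sec:ex}

We first give an example with eight circles of singular fibers, and then increase that number.

\subsection{The square}
Let
$$R=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad P_0=\begin{pmatrix}1&0\\1&0\end{pmatrix},\qquad P_1=\begin{pmatrix}0&-1\\0&1\end{pmatrix},$$
so that $P_0+P_1=I+R$. Take $E_{-1}=R$ and $P_{\alpha+2}=RP_\alpha$. Then $E_1=-I$ and $E_{\alpha+2}=RE_\alpha$.

Put $t_{2j}=2j$ and $t_{2j+1}=2j+\epsilon$, so that $N=T=8$. Since $R-I$ is invertible, there is a unique continuous map $a$ with these slopes such that $a(t+2)=Ra(t)$. It depends continuously on $\epsilon$.

For $\epsilon=0$ the map $a$ runs around the square with vertices $\pm I\pm R$. On this square $\det a\ge1$. Also $a(0)=P_0+P_1$, so $\pair{a(0)}{P_0}=\pair{a(0)}{P_1}=2$. Hence $a$ is admissible for small $\epsilon>0$, and we rescale it to be large.

One finds $\pair{P_{2j}}{P_{2j+1+4n}}=2(-1)^n$ for $j,n\in\Z$, and all other pairs give zero. Restrict to the parameters with $x_{\alpha+2}=x_\alpha+\tau/4$, and put $Q=\e(x_1)$ and $q=\e(\tau/2)$. The Gromov-Witten potential \eqref{eq:pot} becomes
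$$8\sum_{n\ge0}(-1)^n\Li_3(Qq^n)+8\sum_{n\ge1}(-1)^n\Li_3(Q^{-1}q^n).$$
By Theorem \ref{thm:main2}, the third derivatives of this series are the non-constant part of the Yukawa coupling of $\check X_m$ along this slice.

\subsection{Arbitrarily many singular circles}
Let $k\ge1$, and multiply the square by $k$. Resolve the vertex at $t=0$ into $2k$ break points at distinct nearby heights, using $k$ copies of $P_0$ and $k$ copies of $P_1$. Extend by $a(t+2)=Ra(t)$. The same continuity argument gives an admissible loop with $N=8k$.

By Proposition \ref{prop:iota}, $b_2(X)\ge\dim V\ge8k$. By Proposition \ref{prop:can}, $b_3(\check X_m)>8k$. So both sides range over infinitely many topological types.

The spheres of least area join a copy of $R^jP_0$ to a copy of $R^jP_1$ at the same vertex, and all of them have positive sign. Hence the Gromov-Witten potential is non-zero. This completes the proof of Theorem \ref{thm:main}.

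\end{document}
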